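\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}

\title[Normalized ground states of the Kirchhoff equation]{A short proof of the existence of normalized ground states for the mass super-critical Kirchhoff equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Kirchhoff problem
$$
-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\ \hbox{ in }\R^N,\qquad \int_{\R^N}u^2dx=c,
$$
where $1\le N\le3$, $a,b>0$, and $g$ is a general mass super-critical nonlinearity. He, Lv, Zhang and Zhong proved that a ground state exists for every $c>0$. We give a short direct proof under the same hypotheses. By an elementary scaling inequality, a multiple of the weak limit of a suitable minimizing sequence is already a minimizer. Palais--Smale sequences, the analysis of the Pohozaev manifold and strong convergence in $H^1$ are therefore unnecessary. We also recover the limit profiles as $c\to+\infty$ and $c\to0^+$, without blow-up analysis.
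\end{abstract}

\maketitle

\section{Introduction}

Given $a,b,c>0$, we look for pairs $(\lambda,u)\in\R\times H^1(\R^N)$ that solve
\begin{equation}\label{eq:K}
-\Big(a+b\int_{\R^N}|\nabla u|^2dx\Big)\Delta u+\lambda u=g(u)\quad\hbox{in }\R^N,\qquad 1\le N\le 3,
\end{equation}
with $u$ in the sphere
$$
S_c:=\{u\in H^1(\R^N):\|u\|_2^2=c\}.
$$

The nonlocal coefficient comes from Kirchhoff's model of a string whose tension depends on its elongation \cite{Ki}. When the mass $c$ is prescribed instead of the frequency $\lambda$, the solutions are called \emph{normalized}. They are the critical points on $S_c$ of
$$
I[u]:=\frac a2\|\nabla u\|_2^2+\frac b4\|\nabla u\|_2^4-\int_{\R^N}G(u)\,dx,\qquad G(s):=\int_0^sg(t)\,dt .
$$

The case $g(u)=|u|^{p-2}u$ was studied by Ye \cite{Ye}. For $p>2+\frac8N$ the functional is unbounded from below on $S_c$. He, Lv, Zhang and Zhong \cite{HLZZ} treated general nonlinearities in this range, under hypotheses modelled on those of Jeanjean \cite{Je} for $b=0$. To obtain a ground state, they show that the Pohozaev manifold is a natural constraint, that it stays away from zero, and that $I$ is coercive on it. They then take a Palais--Smale sequence, identify the nonlocal coefficient in the limit equation, and deduce strong convergence from the sign of the multiplier.

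Weaker hypotheses were later treated by Hu and Sun \cite{HS} and by Wang and Qian \cite{WQ}, in the spirit of the work of Jeanjean and Lu \cite{JL} for $b=0$, which is also based on Palais--Smale sequences. Positive normalized solutions were obtained from a global branch in \cite{ZZZZ}. The most direct earlier method that we know is that of Bieganowski and Mederski \cite{BM}, for $b=0$ and $N\ge3$. They minimize on the part of the Pohozaev manifold where $\|u\|_2^2\le c$. This avoids Palais--Smale sequences, but it still requires lower bounds and coercivity on the manifold, a strict inequality that forces the minimizer onto $S_c$, and the elimination of a second Lagrange multiplier.

We work on $S_c$ alone, with the usual min-max level
\begin{equation}\label{eq:M}
M_c:=\inf_{u\in S_c}J[u],\qquad J[u]:=\max_{t>0}I[t\star u],\qquad (t\star u)(x):=t^{N/2}u(tx).
\end{equation}
The point of the proof is that a loss of mass need not be excluded, because it can be repaired. For $\theta\ge1$ the functions $\theta u$ and $\theta\star u$ have the same Dirichlet integral, and a pointwise comparison gives
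$$
I[\theta u]\le I[\theta\star u],\qquad\hbox{hence}\qquad J[\theta u]\le J[u].
$$
So we take the weak limit of a minimizing sequence and multiply it by the constant that restores its mass. The result minimizes $J$, and the mean value theorem shows that a dilate of it solves \eqref{eq:K}. None of the steps of \cite{HLZZ} and \cite{BM} listed above is needed.

Several ingredients are borrowed. The dilation $t\star u$ is the one used in \cite{Je}. The functional $J$ is studied in \cite{JL}, and our mean value argument is that of Szulkin and Weth \cite[Proposition 2.9]{SW}, which was adapted to dilations in \cite{JL}. The normalization $\|\nabla u_n\|_2=1$, and the way it excludes vanishing, come from the coercivity proofs in \cite{JL,BM}. Passing to the weak limit at each fixed point of a fiber is familiar for Nehari-type levels, see for instance \cite{Ma}. The monotonicity of the level in $c$ is also known \cite{JL,BM}. Our inequality amounts to the rescaling $u\mapsto\theta^{1-N/2}u(\cdot/\theta)$, which, as we recall, serves that purpose in \cite{CT,CRT}. Our contribution is to apply the inequality to the weak limit itself, and to observe that these ingredients then make up a complete proof.

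\begin{definition}
A solution $(\lambda,u)$ of \eqref{eq:K} with $u\in S_c$ is a ground state normalized solution if $I[u]\le I[v]$ for every $v\in S_c$ that solves \eqref{eq:K} with some real multiplier.
\end{definition}

Section \ref{sec:results} states the results. Sections \ref{sec:prelim} and \ref{sec:proof} contain the whole existence proof. Sections \ref{sec:bounds} and \ref{sec:asym} concern only the limits $c\to+\infty$ and $c\to0^+$.

We write $\|\cdot\|_q$ for the norm of $L^q(\R^N)$ and $C$ for positive constants that may vary. Integrals without a domain are over $\R^N$. A function is \emph{symmetric decreasing} if it is nonnegative, radial and nonincreasing in $|x|$.

\section{Statement of results}\label{sec:results}

Let $2^*:=6$ if $N=3$ and $2^*:=+\infty$ if $N=1,2$. The hypotheses are those of \cite{HLZZ}.
\begin{itemize}
\item[(G1)] $g\in C(\R,\R)$ is odd.
\item[(G2)] For some exponents $2+\frac8N<\alpha\le\beta<2^*$ and all $s\ne0$,
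$$0<\alpha G(s)\le g(s)s\le\beta G(s).$$
\item[(G3)] $\tilde G(s):=\frac12g(s)s-G(s)$ belongs to $C^1(\R)$, and $\tilde G'(s)s\ge\alpha\tilde G(s)$ on $\R$.
\end{itemize}
The main theorem is \cite[Theorem 2.1]{HLZZ}.

\begin{theorem}\label{thm:main}
Let $a,b>0$ and assume {\rm(G1)--(G3)}. For every $c>0$, equation \eqref{eq:K} has a ground state normalized solution $(\lambda_c,u_c)$ such that $\lambda_c>0$ and $u_c$ is positive and symmetric decreasing. Moreover $I[u_c]=M_c$.
\end{theorem}

The limit profiles depend on the behavior of $g$ at zero and at infinity.
\begin{itemize}
\item[(G4)] $g(s)/s^{\alpha-1}\to A\in(0,\infty)$ as $s\to0^+$.
\item[(G5)] $g(s)/s^{\beta-1}\to B\in(0,\infty)$ as $s\to+\infty$.
\end{itemize}
For $\kappa,L>0$ and $2<p<2^*$, the equation
\begin{equation}\label{eq:W}
-\kappa\Delta W+W=LW^{p-1}\quad\hbox{in }\R^N
\end{equation}
has exactly one positive radial $C^2$ solution that tends to zero at infinity. Uniqueness is Kwong's theorem \cite{Kw}, and is elementary for $N=1$. Call this solution $U$ when $(\kappa,L,p)=(a,A,\alpha)$ and $V$ when $(\kappa,L,p)=(b,B,\beta)$. The next statement contains \cite[Theorems 2.2--2.5]{HLZZ}. See \cite{MM} for related results on sums of two powers.

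\begin{theorem}\label{thm:asym}
Assume {\rm(G1)--(G3)}, and let $(\lambda_c,u_c)$ be any solutions with the properties in Theorem \ref{thm:main}. The following limits hold in $H^1(\R^N)$ and in $C^2_{loc}(\R^N)$.
\begin{itemize}
\item[(i)] Under {\rm(G4)}, $v_c(x):=\lambda_c^{\frac1{2-\alpha}}u_c\big(x/\sqrt{\lambda_c}\big)\to U$ as $c\to+\infty$.
\item[(ii)] Under {\rm(G5)}, $v_c(x):=\lambda_c^{\frac1{2-\beta}}u_c\big(\|\nabla u_c\|_2\,x/\sqrt{\lambda_c}\big)\to V$ as $c\to0^+$.
\end{itemize}
\end{theorem}

\section{Preliminaries for the existence}\label{sec:prelim}

By (G1) and (G2), $G$ is even and increasing in $|s|$. On $(0,\infty)$, the quotient $G(s)/s^\alpha$ is nondecreasing and $G(s)/s^\beta$ is nonincreasing. Thus, for $s\in\R$ and $\theta\ge1$,
\begin{equation}\label{eq:G}
\theta^\alpha G(s)\le G(\theta s)\le\theta^\beta G(s),\qquad |g(s)|\le\beta G(1)\big(|s|^{\alpha-1}+|s|^{\beta-1}\big).
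\end{equation}
In particular $u\mapsto\int G(u)$ is of class $C^1$ on $L^\alpha\cap L^\beta$, hence on $H^1(\R^N)$. Since $g(s)s-N\tilde G(s)=NG(s)-\frac{N-2}2g(s)s$, hypothesis (G2) also gives
\begin{equation}\label{eq:Gt}
\tilde G(s)\ge\frac{\alpha-2}2\,G(s),\qquad g(s)s-N\tilde G(s)\ge\delta\,G(s),
\end{equation}
where $\delta:=N$ for $N=1,2$ and $\delta:=3-\frac\beta2>0$ for $N=3$.

We use three classical facts.
\begin{itemize}
\item[(F1)] \emph{Rearrangement} \cite[Chapters 3 and 7]{LL}. For $u\in H^1(\R^N)$, the symmetric decreasing rearrangement $u^*$ is equimeasurable with $|u|$, and $\|\nabla u^*\|_2\le\|\nabla u\|_2$.

\item[(F2)] \emph{Compactness.} A sequence of symmetric decreasing functions $u_n$ that is bounded in $H^1(\R^N)$ has a subsequence converging weakly in $H^1$, and strongly in $L^q$ for $2<q<2^*$, to a symmetric decreasing function. Indeed, the $L^2$ bound gives $u_n(x)\le C|x|^{-N/2}$, so $\int_{|x|>R}u_n^q\le CR^{-N(q-2)/2}$, and Rellich's theorem applies on $\{|x|<R\}$.

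\item[(F3)] \emph{Pohozaev's identity} (see \cite[Section 2]{BL} or \cite[Appendix B]{Wi}; the proof is the same in every dimension). If $\mu>0$, $\lambda\in\R$, and $v\in H^1(\R^N)$ is a weak solution of $-\mu\Delta v+\lambda v=g(v)$, then $v\in W^{2,q}_{loc}$ for all $q<\infty$ and
$$(N-2)\mu\|\nabla v\|_2^2+N\lambda\|v\|_2^2=2N\int G(v).$$
\end{itemize}
Testing the last equation with $v$ gives $\mu\|\nabla v\|_2^2+\lambda\|v\|_2^2=\int g(v)v$. Take $\mu=a+b\|\nabla v\|_2^2$ and eliminate $\lambda$. It follows that every solution $v$ of \eqref{eq:K} satisfies
\begin{equation}\label{eq:P}
P[v]:=a\|\nabla v\|_2^2+b\|\nabla v\|_2^4-N\int\tilde G(v)=0 .
\end{equation}

The dilations preserve $S_c$, satisfy $\tau\star(t\star u)=(\tau t)\star u$, and give
\begin{equation}\label{eq:fiber}
I[t\star u]=\frac a2t^2\|\nabla u\|_2^2+\frac b4t^4\|\nabla u\|_2^4-t^{-N}\int G(t^{N/2}u).
\end{equation}
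The right-hand side is a $C^1$ function of $(t,u)\in(0,\infty)\times H^1(\R^N)$.

\begin{lemma}\label{lem:fiber}
For each $u\in H^1(\R^N)\setminus\{0\}$ there is $t_u>0$ such that $\frac d{dt}I[t\star u]$ is positive for $t<t_u$ and negative for $t>t_u$. In particular $J[u]=I[t_u\star u]$. Moreover, $t_u=1$ if and only if $P[u]=0$.
\end{lemma}

\begin{proof}
Put $\gamma:=\frac{N(\alpha-2)}2-4>0$. Differentiating \eqref{eq:fiber}, we get
$$
t^{-3}\frac d{dt}I[t\star u]=\frac a{t^2}\|\nabla u\|_2^2+b\|\nabla u\|_2^4-Nt^\gamma\int\frac{\tilde G(t^{N/2}u)}{t^{N\alpha/2}} .
$$
The integral is positive by \eqref{eq:Gt} and nondecreasing in $t$ by (G3). Hence the right-hand side decreases strictly from $+\infty$ to $-\infty$. Its value at $t=1$ is $P[u]$.
\end{proof}

Thus $J$ is well defined on $H^1(\R^N)\setminus\{0\}$, and $J[t\star u]=J[u]$. Also $J\ge0$, since $I[t\star u]\to0$ as $t\to0^+$ by \eqref{eq:G}. So $0\le M_c<\infty$.

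\begin{lemma}\label{lem:ray}
If $u\in H^1(\R^N)\setminus\{0\}$ and $\theta\ge1$, then $J[\theta u]\le J[u]$.
\end{lemma}

\begin{proof}
We have $G(\theta^{N/2}s)\le\theta^NG(\theta s)$ for all $s$. For $N\le2$ this holds because $G$ increases with $|s|$. For $N=3$, \eqref{eq:G} gives $G(\theta^{3/2}s)\le\theta^{\beta/2}G(\theta s)$, and $\beta<6$. By \eqref{eq:fiber}, it follows that $I[\theta v]\le I[\theta\star v]$ for all $v\in H^1(\R^N)$. Taking $v=t\star u$, we obtain
$$
I[t\star(\theta u)]\le I[(\theta t)\star u]\le J[u]\qquad\hbox{for all }t>0,
$$
which is the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
\emph{Step 1: $M_c$ is attained.} Take $u_n\in S_c$ with $J[u_n]\to M_c$. By (F1) and \eqref{eq:fiber}, rearrangement does not increase $J$, and dilation leaves $J$ unchanged. So we may assume that $u_n$ is symmetric decreasing and $\|\nabla u_n\|_2=1$. Pass to a subsequence as in (F2), with limit $w$. Then $\|w\|_2^2\le c$ and $\|\nabla w\|_2\le1$. For each fixed $t>0$,
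$$
I[t\star w]\le\frac a2t^2+\frac b4t^4-t^{-N}\int G(t^{N/2}w)=\lim_{n\to\infty}I[t\star u_n]\le M_c .
$$
If $w$ were zero, the second expression would be unbounded in $t$. Hence $w\ne0$ and $J[w]\le M_c$.

Let $\theta:=\sqrt c/\|w\|_2\ge1$. Then $\theta w\in S_c$, and $J[\theta w]\le M_c$ by Lemma \ref{lem:ray}. Therefore $u:=t_{\theta w}\star(\theta w)$ is a symmetric decreasing function in $S_c$ with
$$
t_u=1,\qquad I[u]=J[u]=M_c .
$$

\emph{Step 2: $u$ solves \eqref{eq:K}.} Fix $\varphi\in H^1(\R^N)$. For small $|s|$ put
$$
z_s:=\sqrt c\,\frac{u+s\varphi}{\|u+s\varphi\|_2}\in S_c,\qquad E(t,s):=I[t\star z_s],\qquad t(s):=t_{z_s}.
$$
The function $E$ is $C^1$ by \eqref{eq:fiber}. Given $\varepsilon\in(0,1)$, the inequalities
$$\partial_tE(1-\varepsilon,s)>0>\partial_tE(1+\varepsilon,s)$$
hold for $s=0$, hence for small $|s|$. By Lemma \ref{lem:fiber} they force $|t(s)-1|<\varepsilon$. Thus $t(s)\to1$ as $s\to0$.

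Now $E(t(s),s)=J[z_s]\ge M_c=J[u]\ge E(t(s),0)$. By the mean value theorem,
$$
0\le E(t(s),s)-E(t(s),0)=s\,\partial_sE(t(s),\xi_s)\qquad\hbox{with }|\xi_s|\le|s|.
$$
Dividing by $s$ and letting $s\to0$ from both sides, we find $\partial_sE(1,0)=0$. Since $\frac d{ds}z_s\big|_{s=0}=\varphi-\frac1c\big(\int u\varphi\big)u$, this reads
$$
I'[u]\varphi+\lambda\int u\varphi=0,\qquad\hbox{where }\lambda:=-\frac1c\,I'[u]u .
$$
As $\varphi$ is arbitrary, $(\lambda,u)$ solves \eqref{eq:K}.

\emph{Step 3: signs and minimality.} Since $t_u=1$, we have $P[u]=0$. By \eqref{eq:Gt},
\begin{equation}\label{eq:lambda}
\lambda c=P[u]-I'[u]u=\int\big(g(u)u-N\tilde G(u)\big)\ge\delta\int G(u)>0 .
\end{equation}
As $g(u)\ge0$, the strong maximum principle gives $u>0$. Finally, let $v\in S_c$ be any solution of \eqref{eq:K}, radial or not, with any multiplier. Then $t_v=1$ by \eqref{eq:P} and Lemma \ref{lem:fiber}, so $I[v]=J[v]\ge M_c=I[u]$.
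\end{proof}

\section{Estimates for $M_c$ and $\lambda_c$}\label{sec:bounds}

We treat the two cases of Theorem \ref{thm:asym} together by setting
$$
(k,p,\kappa,L):=(1,\alpha,a,A)\ \hbox{ in case (i)},\qquad (k,p,\kappa,L):=(2,\beta,b,B)\ \hbox{ in case (ii)}.
$$
Limits and estimates refer to $c\to+\infty$ in case (i) and to $c\to0^+$ in case (ii). Constants do not depend on $c$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

We first rescale to unit mass. Define $h,r,d>0$ by
$$
h^{p-2-\frac{4k}N}=c^{\,k-1-\frac{2k}N},\qquad r^N=\frac{h^2}c,\qquad d=cr^2 .
$$
These definitions give
\begin{equation}\label{eq:scales}
h^2r^{2-N}=d,\qquad h^pr^{-N}=d^k,\qquad d^{\,N-k(N-2)}=h^{2N-(N-2)p}.
\end{equation}
Both exponents in the last identity are positive. Hence $h,d\to0$ in case (i), and $h,d\to+\infty$ in case (ii). Put
$$
a_c:=ad^{1-k},\qquad b_c:=bd^{2-k},\qquad g_c(s):=h^{1-p}g(hs),
$$
and let $G_c,\tilde G_c,I_c$ be built from these data as $G,\tilde G,I$ are built from $a,b,g$. The pair $(a_c,b_c)$ tends to $(a,0)$ in case (i) and to $(0,b)$ in case (ii).

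The function $g_c$ satisfies (G1)--(G3) with the same $\alpha$ and $\beta$. By (G4) or (G5), $g_c(s)\to Ls^{p-1}$ uniformly on compact subsets of $(0,\infty)$. In particular $G_c(1)\le g_c(1)/\alpha\le C$. So \eqref{eq:G} gives a uniform bound, which also controls small $s$:
\begin{equation}\label{eq:gc}
0\le g_c(s)\le C(s^{\alpha-1}+s^{\beta-1}),\qquad g_c(s)\to Ls^{p-1}\ \hbox{ locally uniformly on }[0,\infty).
\end{equation}

The map $w\mapsto h\,w(r\,\cdot)$ is a bijection from $S_1$ onto $S_c$ that commutes with dilations, and $I[h\,w(r\,\cdot)]=d^kI_c[w]$ by \eqref{eq:scales}. Write
$$
u_c=h\,w_c(r\,\cdot),\qquad T_c:=\|\nabla w_c\|_2^2=d^{-1}\|\nabla u_c\|_2^2,\qquad \nu_c:=h^{2-p}\lambda_c .
$$
Then
\begin{gather}
-(a_c+b_cT_c)\Delta w_c+\nu_cw_c=g_c(w_c),\label{eq:wc}\\
I_c[w_c]=d^{-k}M_c=\inf_{w\in S_1}\max_{t>0}I_c[t\star w].\label{eq:level}
\end{gather}

\begin{lemma}\label{lem:bounds}
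We have $d^{-k}M_c\asymp1$, $T_c\asymp1$ and $\nu_c\asymp1$.
\end{lemma}

\begin{proof}
Fix $\varphi\in S_1\cap C_0^\infty(\R^N)$. By \eqref{eq:gc}, $\int G_c(\varphi)\to\frac Lp\|\varphi\|_p^p>0$. Hence \eqref{eq:G} gives
$$I_c[t\star\varphi]\le Ct^4-C^{-1}t^{N(\alpha-2)/2}\qquad\hbox{for }t\ge1,$$
while $I_c[t\star\varphi]\le C$ for $t\le1$. Since $N(\alpha-2)>8$, \eqref{eq:level} yields $I_c[w_c]\le C$.

Applied to \eqref{eq:wc}, identity \eqref{eq:P} says that $Q_c:=a_cT_c+b_cT_c^2=N\int\tilde G_c(w_c)$. By \eqref{eq:Gt},
$$
C\ge I_c[w_c]\ge\Big(\frac14-\frac2{N(\alpha-2)}\Big)Q_c ,
$$
so $Q_c\le C$. By \eqref{eq:gc} and the Gagliardo--Nirenberg inequality on $S_1$,
$$
\kappa T_c^k\le Q_c\le C\big(\|w_c\|_\alpha^\alpha+\|w_c\|_\beta^\beta\big)\le C\Big(T_c^{\frac{N(\alpha-2)}4}+T_c^{\frac{N(\beta-2)}4}\Big).
$$
The last two exponents exceed $2\ge k$. Therefore $T_c\asymp Q_c\asymp I_c[w_c]\asymp1$. Finally, as in \eqref{eq:lambda}, and by (G2) and \eqref{eq:Gt},
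$$
\nu_c=\int\big(g_c(w_c)w_c-N\tilde G_c(w_c)\big)\asymp\int G_c(w_c)\asymp Q_c ,
$$
so $\nu_c\asymp1$.
\end{proof}

\section{Asymptotic behavior of $u_c$}\label{sec:asym}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Let $m_c:=\nu_c^{1/(p-2)}$. Since $r^2h^{2-p}=d^{1-k}$ by \eqref{eq:scales}, in both cases
$$
v_c(x)=m_c^{-1}\,w_c\Big(\sqrt{T_c^{k-1}/\nu_c}\;x\Big).
$$
By Lemma \ref{lem:bounds}, $v_c$ is bounded in $H^1(\R^N)$ and $\|v_c\|_2\asymp1$. Equation \eqref{eq:wc} becomes
\begin{equation}\label{eq:vc}
-\kappa_c\Delta v_c+v_c=f_c(v_c),
\end{equation}
where $\kappa_c:=(a_c+b_cT_c)T_c^{1-k}\to\kappa$ and $f_c(s):=m_c^{1-p}g_c(m_cs)$. As $m_c\asymp1$, the functions $f_c$ also satisfy \eqref{eq:gc}.

Take any sequence $c_n$ tending to the limit in question, and use the index $n$ for $c_n$. It suffices to show that a subsequence of $v_n$ converges in both senses to the solution $W$ of \eqref{eq:W}.

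\emph{Convergence in $H^1$.} By (F2), we may assume that $v_n\to v$ weakly in $H^1$, strongly in $L^\alpha\cap L^\beta$ and almost everywhere, and that all $v_n$ are dominated by one function in $L^\alpha\cap L^\beta$. By dominated convergence, $v$ is a weak solution of \eqref{eq:W}, and
$$
\kappa_n\|\nabla v_n\|_2^2+\|v_n\|_2^2=\int f_n(v_n)v_n\longrightarrow L\int v^p=\kappa\|\nabla v\|_2^2+\|v\|_2^2 .
$$
Hence $v_n\to v$ in $H^1(\R^N)$, and $v\ne0$.

\emph{Convergence in $C^2_{loc}$.} The interior $L^q$ estimates \cite[Chapter 9]{GT} for \eqref{eq:vc} bound $v_n$ in $W^{2,q}_{loc}$ for every $q<\infty$. For $N\le2$ this is immediate from Sobolev's embedding. For $N=3$ it is the usual bootstrap: a bound in $L^q_{loc}$ with $q\ge6$ gives one in $W^{2,q/(\beta-1)}_{loc}$, and so lowers $1/q$ by at least $(6-\beta)/6$, until all finite exponents are reached. Thus $v_n\to v$ in $C^1_{loc}$, and then $\Delta v_n\to\Delta v$ locally uniformly by \eqref{eq:vc}.

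A radial $C^1$ function $z=z(\rho)$ with continuous Laplacian satisfies
$$
\frac{z'(\rho)}\rho=\int_0^1\tau^{N-1}(\Delta z)(\tau\rho)\,d\tau,\qquad z''=\Delta z-(N-1)\frac{z'}\rho .
$$
So $z\in C^2$. The eigenvalues of its Hessian are among $z''$ and $z'/\rho$, and on any ball centered at the origin they are bounded by twice the supremum of $|\Delta z|$ on that ball. Applying this to $v$ and to $v_n-v$, we obtain $v\in C^2$ and $v_n\to v$ in $C^2_{loc}(\R^N)$.

Finally, $v$ is symmetric decreasing and belongs to $L^2$, so it tends to zero at infinity. It is positive by the strong maximum principle. Uniqueness for \eqref{eq:W} gives $v=W$, which is $U$ in case (i) and $V$ in case (ii).
\end{proof}

\end{document}
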